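\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for weighted-$L^2$ polynomial approximation]{A necessary and sufficient condition for weighted-$L^2$ polynomial approximation in $\C^n$}
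\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the plurisubharmonic functions $\varphi$ on an open set $\Omega\subset\C^n$ for which polynomials are dense in $H^2(\Omega,e^{-\varphi})$, assuming H\"ormander's regularity condition on $\varphi$. This condition holds, for instance, when $e^{-\varphi}$, extended by zero, is H\"older continuous. Density is equivalent to the sub-mean value inequality for $\varphi$ on all analytic discs of the Smirnov class. The same criterion is valid in $H^p$ for $0<p\le2$, and fails for every $p>2$. Without any regularity assumption, we extend Taylor's theorem to all plurisubharmonic weights comparable to a convex function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an open set $\Omega\subset\C^n$, a measurable function $\varphi$ on $\Omega$ and $0<p<\infty$, let $H^p(\Omega,e^{-\varphi})$ be the space of all $f\in\mathcal O(\Omega)$ with
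$$
\|f\|_{p,\varphi}^p:=\int_\Omega|f|^pe^{-\varphi}d\lambda<\infty .
$$
Here $\lambda$ is Lebesgue measure. \emph{We always put $\varphi=+\infty$ outside $\Omega$.}

Whether polynomials are dense in such a space is an old problem. In the plane and for $\varphi=0$, the answer is positive on Carath\'eodory domains, by results of Carleman, Farrell and Markushevich. Keldysh found that on moon-shaped domains both answers occur; see \cite{Mer,Bre} for the resulting theory. In $\C^n$, Taylor \cite{Tay} obtained density for convex $\varphi$. Ferrier \cite{Fer} studied approximation in algebras of functions with restricted growth, where one may lose a power of the weight. Sibony \cite{Sib} gave necessary conditions and sufficient conditions for density in $H^p(\Omega,e^{-\varphi})$, and settled convex weights on convex domains and complex homogeneous plurisubharmonic (psh) weights. Taylor's method was refined by Forn\ae ss and Wu \cite{FW,WF}.

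Biard, Forn\ae ss and Wu \cite[Question 1.1]{BFW} asked whether Taylor's theorem extends to all psh weights. They showed that it fails for $|\im z|+|z|^s$, $0<s<1$. They also proved density on Carath\'eodory domains for weights subharmonic near the closure, and showed that on a moon-shaped domain the answer depends on the weight. This leaves the following problem.

\begin{question}\label{q}
For which $\Omega\subset\C^n$ and which psh functions $\varphi$ on $\Omega$ are polynomials dense in $H^2(\Omega,e^{-\varphi})$?
\end{question}

We answer Question \ref{q} in every dimension for the class of weights introduced by H\"ormander in \cite{Hor67}. No regularity of $\partial\Omega$ is required. Put $\ell(z)=\log(e+|z|)$.

\begin{definition}
A \emph{weight} is an upper semicontinuous function $\varphi:\C^n\to[1,+\infty]$, not identically $+\infty$, with $\varphi(z)/\ell(z)\to\infty$ as $|z|\to\infty$. Its \emph{domain} is the open set $\Omega=\{\varphi<\infty\}$, and it is a \emph{psh weight} if it is psh on $\Omega$. Weights $\varphi,\psi$ are \emph{comparable} if $C^{-1}\psi\le\varphi\le C\psi$ for some $C$. A weight satisfies \emph{condition (H)} if there is $A\ge1$ such that
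$$
z\in\Omega,\quad|\zeta-z|\le e^{-A\varphi(z)}\quad\Longrightarrow\quad\varphi(\zeta)\le A\varphi(z).
$$
\end{definition}

Condition (H) passes to comparable weights. It holds if $e^{-\varphi}$ is uniformly H\"older continuous on $\C^n$. By Harnack's inequality it also holds if $\Omega=\C^n$ and $\Delta\varphi$ is bounded. Under (H), the growth requirement just says that all polynomials belong to $H^p(\Omega,e^{-\varphi})$. Indeed, if $\varphi(z_k)\le N\log|z_k|$ with $z_k\to\infty$, then $e^{-\varphi}\ge|z_k|^{-AN}$ on the ball of radius $|z_k|^{-AN}$ about $z_k$, and some moment of $e^{-\varphi}$ is infinite.

Let $\LL$ be the cone of psh functions $u\not\equiv-\infty$ on $\C^n$ with $u\le C\ell$ for some $C=C(u)$, and set
$$
\widehat\varphi=\sup\{u\in\LL:u\le\varphi\}.
$$
By a \emph{Jensen measure} for $a\in\C^n$ we mean a Borel probability measure $\mu$ with $\int\ell\,d\mu<\infty$ and $u(a)\le\int u\,d\mu$ for all $u\in\LL$. Its support need not be compact. A \emph{Smirnov disc} is a holomorphic map $h:\D\to\C^n$ whose components are in the Smirnov class $N^+$. Equivalently, the functions $\ell(h(r\,\cdot))$, $0<r<1$, are uniformly integrable on the unit circle $\T$. We write $h^*$ for the radial limit of $h$ and $m$ for normalized arc length.

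We begin with a sufficient condition, which does not involve (H) and allows singularities.

\begin{proposition}\label{suff}
Let $\varphi$ be a weight with domain $\Omega$ such that
\begin{equation}\tag{J}
\varphi(a)\le\int\varphi\,d\mu\quad\text{for all $a\in\C^n$ and all Jensen measures $\mu$ for $a$.}
\end{equation}
Then for every $\psi\in\LL$, the polynomials belonging to $H^2(\Omega,e^{-\varphi-\psi})$ are dense in that space.
\end{proposition}

This contains both Taylor's theorem and \cite[Theorem 1.3]{BFW}; see Remark \ref{classical}. Our main result is

\begin{theorem}\label{main}
Let $\varphi$ be a psh weight with domain $\Omega\subset\C^n$ which satisfies (H), and let $0<p\le2$. The following are equivalent.
\begin{enumerate}
\item[(a)] Polynomials are dense in $H^p(\Omega,e^{-\varphi})$.
\item[(b)] $\varphi(h(0))\le\int_\T\varphi\circ h^*\,dm$ for every Smirnov disc $h:\D\to\C^n$.
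\item[(c)] $\varphi$ satisfies (J).
\item[(d)] $\widehat\varphi=\varphi$ on $\C^n$.
\item[(e)] $\widehat\varphi\ge c\varphi$ on $\Omega$ for some $c>0$.
\end{enumerate}
\end{theorem}

Plurisubharmonicity is the inequality in (b) for closed discs contained in $\Omega$. Density thus means that the inequality persists for Smirnov discs, which may be unbounded or leave $\Omega$. The weight $|\im z|+|z|^s$ violates it on the upper half plane.

In one variable the criterion can be expressed through the harmonic measure $\omega_{D,a}$ of a domain $D$ at a point $a$.

\begin{corollary}\label{plane}
In Theorem \ref{main}, let $n=1$ and let $\Omega$ be bounded. Then polynomials are dense if and only if
\begin{equation}\label{hm}
\varphi(a)\le\int_{\partial D}\varphi\,d\omega_{D,a},\qquad a\in D,
\end{equation}
for every bounded domain $D\subset\C$. For unbounded $\Omega$ the same is true if $D$ ranges over the hyperbolic domains whose universal covering maps belong to $N^+$.
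\end{corollary}

It also follows that density depends only on the order of magnitude of $\varphi$.

\begin{corollary}\label{compare}
Let $\varphi$ and $\psi$ be comparable psh weights with domain $\Omega$.

$(1)$ If $\psi$ satisfies (H), then polynomials are dense in $H^2(\Omega,e^{-\varphi})$ if and only if they are dense in $H^2(\Omega,e^{-\psi})$.

$(2)$ If $\Omega=\C^n$ and $\psi$ is convex or radial, then polynomials are dense in $H^2(\C^n,e^{-\varphi})$.
\end{corollary}

For the standard weighted Bergman spaces, (b) becomes a continuity principle. Let $\delta(z)=\operatorname{dist}(z,\C^n\setminus\Omega)$.

\begin{theorem}\label{bergman}
Let $\Omega\subset\C^n$ be any bounded pseudoconvex domain, $\alpha>0$ and $0<p\le2$. Polynomials are dense in $H^p(\Omega,\delta^\alpha)$ if and only if every bounded holomorphic map $h:\D\to\C^n$ with
\begin{equation}\label{logint}
\int_\T\log\delta(h^*)\,dm>-\infty
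\end{equation}
satisfies $h(\D)\subset\Omega$. The same holds for $\alpha=0$ and $0<p<2$, provided that $\int_\Omega\delta^{-\eta}d\lambda<\infty$ for some $\eta>0$.
\end{theorem}

Chen, Forn\ae ss and Wu \cite{CFW} proved density for $p=2$, $\alpha>0$ when $\overline\Omega$ is polynomially convex with interior $\Omega$. Theorem \ref{bergman} also decides all the other cases, such as moon-shaped domains with arbitrary boundary curves.

For entire functions we obtain explicit and sharp growth conditions. Part (2) below extends \cite[Theorem 1.6]{BFW}; the integral in it is the familiar one from quasi-analyticity.

\begin{theorem}\label{growth}
$(1)$ Let $\rho>0$, and let $\varphi$ be a psh weight with domain $\C^n$ such that
$$
c|z|^\rho\le\varphi(z)\le C|z|^\rho\log|z|
$$
for some $c,C>0$ and all large $|z|$. Then polynomials are dense in $H^2(\C^n,e^{-\varphi})$. For $\rho>1/2$, this becomes false if $\log|z|$ is replaced by $(\log|z|)^\beta$ with any $\beta>1$.

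$(2)$ Let $\psi(|z|)$ be a radial psh weight with domain $\C^n$, and let $\varphi=|\im z|+\psi(|z|)$. Polynomials are dense in $H^2(\C^n,e^{-\varphi})$ if and only if $\int_1^\infty\psi(r)r^{-2}dr=\infty$.
\end{theorem}

Two examples explain the hypotheses of Theorem \ref{main}.

\begin{example}\label{ex1}
There is a real analytic subharmonic function $\varphi\ge1$ on $\C$ such that $H^2(\C,e^{-t\varphi})$ contains the polynomials for all $t>0$, and they are dense for $t<1$ but not for $t>1$.
\end{example}

\begin{example}\label{ex2}
For every $p>2$ there is a subharmonic weight $\varphi$ on $\C$, comparable to $1+|z|^2$, such that polynomials are not dense in $H^p(\C,e^{-\varphi})$. This weight satisfies (H) and (b)--(e).
\end{example}

By Example \ref{ex1}, no condition invariant under $\varphi\mapsto t\varphi$ can characterize density for all psh functions. For weights without (H) we prove only that (J) is sufficient. In particular, we do not settle the case $\alpha=0$, $p=2$ of Theorem \ref{bergman}.

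Envelope conditions of the type (d) and (e) go back to \cite{Tay,Fer,Sib}, and on the real line to Hall and Mergelyan. The implications (d)$\Rightarrow$(a) and (a)$\Rightarrow$(e) follow the lines of those works and of \cite{FW,BFW}. There are two main new steps. The first is the implication (e)$\Rightarrow$(d), which closes the gap between the necessary and the sufficient condition. The second is a formula for $\widehat\varphi$ in terms of Smirnov discs, Proposition \ref{disc}. Its proof starts from Poletsky's theorem \cite{Pol} and iterates the disc gluing of \cite{Pol,BS}. Related formulas for the Siciak--Zahariuta extremal function are due to L\'arusson and Sigurdsson \cite{LS} and to Magn\'usson and Sigurdsson \cite{MS}.

Section 2 derives Proposition \ref{suff} from duality and H\"ormander's estimate. Section 3 contains the two lemmas on envelopes and the disc formula. Theorem \ref{main} and its corollaries are proved in Section 4, and Theorems \ref{bergman} and \ref{growth} in Sections 5 and 6. The examples are constructed in Section 7.

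\section{Proof of Proposition \ref{suff}}

Every weight $\varphi$ has the following property, which we use often:
\begin{equation}\label{super}
\text{for each $\eta>0$ there is $C_\eta$ with }\ \ell\le\eta\varphi+C_\eta\ \text{ on }\C^n.
\end{equation}
Let $\LL_c$ be the cone of continuous functions in $\LL$ which are bounded below. It contains $\ell$ and the constants, and is closed under finite maxima. If $\varrho_\eps$ is a standard radial mollifier, each $u\in\LL$ is the decreasing limit of $\max(u,-j)*\varrho_{1/j}\in\LL_c$. So it suffices to test Jensen measures on $\LL_c$.

We need a noncompact version of Edwards' duality theorem \cite{Edw}.

\begin{lemma}\label{edwards}
Let $F:\C^n\to[1,\infty]$ be lower semicontinuous with $F/\ell\to\infty$ at infinity, and let $a\in\C^n$. If $b:=\sup\{u(a):u\in\LL_c,\ u\le F\}$ is finite, then $\int F\,d\mu\le b$ for some Jensen measure $\mu$ for $a$.
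\end{lemma}

\begin{proof}
Let $X$ be the space of real continuous functions $f$ with $|f|=O(\ell)$. For $f\in X$ set
$$
q(f)=\inf\{sb-u(a):\ s>0,\ u\in\LL_c,\ f+u\le sF\}.
$$
Then $q<+\infty$, $q$ is subadditive and positively homogeneous, and $q(0)=0$ by the definition of $b$. Hence $q$ is finite, and the Hahn--Banach theorem gives a linear functional $\Lambda\le q$ on $X$. We have
\begin{equation}\label{Lam}
\Lambda(f)\le sb\quad\text{if }f\le sF,\ s>0,\qquad\quad\Lambda(u)\ge u(a)\quad\text{if }u\in\LL_c,
\end{equation}
the second because $q(-u)\le-u(a)$. In particular $\Lambda$ is positive and $\Lambda(1)=1$.

Let $\mu$ be the measure representing $\Lambda$ on functions of compact support. By \eqref{Lam} and lower semicontinuity, $\int F\,d\mu\le b$. Let $\chi_R$ be a continuous cut-off with values in $[0,1]$, equal to $1$ on $\{|z|\le R\}$. Given $f\in X$ and $s>0$, we have $|f|(1-\chi_R)\le sF$ for large $R$. Thus $|\Lambda(f)-\int f\chi_R\,d\mu|\le sb$. It follows that $\Lambda(f)=\int f\,d\mu$ on $X$, so $\mu$ is a Jensen measure for $a$.
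\end{proof}

We use H\"ormander's estimate in the following form.

\begin{theorem}[see {\cite[Appendix]{Blo}}]\label{horm}
Let $\Phi$ be psh on $\C^n$, let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form, and let $Q\ge0$ be continuous with $i\overline\alpha\wedge\alpha\le Q\,i\partial\dbar\Phi$ as currents. Then $\dbar s=\alpha$ has a solution with $\int|s|^2e^{-\Phi}d\lambda\le\int Qe^{-\Phi}d\lambda$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{suff}]
Let $f\in H:=H^2(\Omega,e^{-\varphi-\psi})$ be orthogonal to the polynomials in $H$. We must show that the finite measure $\nu=|f|^2e^{-\varphi-\psi}\lambda|_\Omega$ vanishes.

For $j\ge1$ choose an open set $U_j$ containing $E_j=\{\varphi\ge j\}$ with $\nu(U_j\setminus E_j)\le e^{-2j}$. The function $F=\sup_j(j+1)1_{U_j}$ is lower semicontinuous and $F\ge\varphi$. On $\Omega$ we have $e^{F-\varphi}\le e+\sum_je^{j+1}1_{U_j\setminus E_j}$, so
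\begin{equation}\label{expint}
\int e^{F-\varphi}d\nu<\infty .
\end{equation}
In particular $\eps_T:=\nu(\{F\ge2T-2\})\to0$ as $T\to\infty$.

Fix $T\ge1$. By (J) and Lemma \ref{edwards}, for each $a\in\C^n$ there is $u_a\in\LL_c$ with $u_a\le F$ and $u_a>\min(\varphi,4T)-1$ at $a$. By upper semicontinuity the last inequality holds near $a$. Also $\ell-C\le F$ for some $C$, and $\ell-C\ge4T$ outside a ball. The maximum $u_0$ of $\ell-C$ and finitely many $u_a$ therefore satisfies $\min(\varphi,4T)-1\le u_0\le F$. For small $\eps$, the smooth function $u=1+u_0*\varrho_\eps\in\LL$ satisfies
\begin{equation}\label{sandwich}
\min(\varphi,4T)\le u\le F+2\quad\text{on }\C^n.
\end{equation}
For the upper bound, use $F/\ell\to\infty$ outside a large ball and the uniform continuity of $u_0$ inside it. By \eqref{sandwich}, $K=\{u\le3T\}$ is a compact subset of $\Omega$, and $\varphi\le u$ on $K$.

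Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Put $\chi_T=\chi(u/T)$ and $\Phi=u+e^{-u/T}+\psi$. The function $t+e^{-t/T}$ is convex and increasing for $t\ge0$, so
$$
i\partial\dbar\Phi\ge T^{-2}e^{-u/T}\,i\partial u\wedge\dbar u .
$$
Theorem \ref{horm} applies to $\alpha=f\dbar\chi_T$ with $Q=e^3|f\chi'(u/T)|^2$. It gives $s$ with $\dbar s=\alpha$ and
\begin{equation}\label{s}
\int_{\C^n}|s|^2e^{-u-\psi}d\lambda\le C_0\int_{\{2T\le u\le3T\}}|f|^2e^{-u-\psi}d\lambda\le C_0\eps_T,
\end{equation}
where $C_0$ depends only on $\chi$. The entire function $P=\chi_Tf-s$ satisfies $\int|P|^2e^{-u-\psi}d\lambda<\infty$. Since $u+\psi\le C\ell$, it is a polynomial. By \eqref{super}, $u-\varphi$ is bounded above on $\Omega$, so $P\in H$. Hence $P\perp f$, and
$$
\nu(\Omega)-\eps_T\le\int\chi_T\,d\nu=\int_\Omega s\overline fe^{-\varphi-\psi}d\lambda
\le(C_0\eps_T)^{1/2}\Big(\int e^{u-\varphi}d\nu\Big)^{1/2}
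$$
by \eqref{s} and the Cauchy--Schwarz inequality. The last integral is bounded independently of $T$, by \eqref{expint} and \eqref{sandwich}. Letting $T\to\infty$ gives $\nu=0$.
\end{proof}

\begin{remark}\label{classical}
Let $\mu$ be a Jensen measure for $a$, and let $P\in L^1(\mu)$ be a polynomial with $P(a)=0$. For $t>0$ we have $\int t^{-1}\log|1+tP|\,d\mu\ge0$, and the integrand is at most $|P|$. Fatou's lemma gives $\int\re P\,d\mu\ge0$. Applying this to the scalar multiples of $P$, we get $\int P\,d\mu=0$.

A convex weight $\varphi$ grows at least linearly. So if $\int\varphi\,d\mu<\infty$, then $\mu$ has barycenter $a$, and (J) follows from Jensen's inequality. This gives Taylor's theorem.

Next let $\varphi=1$ on a bounded Carath\'eodory domain $\Omega\subset\C$, let $K$ be the polynomial hull of $\overline\Omega$, and suppose $\mu(\Omega)=1$. Then $a\in K$. By the Walsh--Lebesgue theorem, the harmonic measure of $a$ on $\partial K$ (the point mass at $a$, if $a\in\partial K$) equals $\int\omega_{\Omega,z}\,d\mu(z)$. Harmonic measures of distinct components of the interior of $K$ are mutually singular and have no atoms, so $a\in\Omega$. Thus (J) holds. Taking for $\psi$ a logarithmic potential gives \cite[Theorem 1.3]{BFW}.
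\end{remark}

\section{A disc formula for the envelope}

Call a weight $G$ \emph{saturated} if $e^{-G}$ is continuous on $\C^n$ and $G$ is the supremum of its minorants in $\LL_c$. These minorants form an upward directed family containing $\ell-C$ for some $C$. By Dini's theorem on the one-point compactification of $\C^n$, there are $u_j\in\LL_c$ with
\begin{equation}\label{dini}
u_j\uparrow G,\qquad e^{-u_j}\to e^{-G}\ \text{ uniformly on }\C^n.
\end{equation}
In particular a saturated weight is psh and satisfies (J).

\begin{lemma}\label{lip}
If $F$ is a weight and $e^{-F}$ is Lipschitz on $\C^n$, then $\widehat F$ is a saturated weight.
\end{lemma}

\begin{proof}
Let $k>0$ be a Lipschitz constant. For $u\in\LL$ with $1\le u\le F$, define $u^\flat$ by
$$
e^{-u^\flat(z)}=\inf_{\zeta\in\C^n}\big(e^{-u(\zeta)}+k|z-\zeta|\big).
$$
This is the distance, in the norm $k|\zeta|+|t|$, from $(z,0)$ to the complement of the pseudoconvex domain $\{(\zeta,t):|t|<e^{-u(\zeta)}\}$. By Oka's lemma \cite[Theorem 2.6.7]{Hor}, $u^\flat$ is psh. Moreover $e^{-u^\flat}$ is $k$-Lipschitz, $u\le u^\flat\le F$, and $u^\flat(z)\le\max(-\log k,\sup_{|\zeta-z|\le1}u(\zeta))$. So $u^\flat\in\LL_c$ and $\widehat F=\sup_uu^\flat$. It follows that $e^{-\widehat F}$ is $k$-Lipschitz. Finally $\widehat F\ge1$, and $\widehat F/\ell\to\infty$ by \eqref{super}.
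\end{proof}

The next lemma is the central point. It turns a bound with a large constant into a bound with a small one.

\begin{lemma}\label{key}
Let $G$ be a saturated weight with domain $W$, and let $v$ be psh on $W$ with $0\le v\le CG$. For all $T,\eps>0$ there is $u\in\LL$ such that
$$
u=v\ \text{ on }\{G\le T\},\qquad u\le v+\eps G\ \text{ on }W.
$$
\end{lemma}

\begin{proof}
Let $L>0$. By \eqref{dini} we can choose $j$ with $\{u_j\le3L\}\subset\{G\le4L\}$. Put $b=4C(u_j-L)$. On $\{2L<u_j<3L\}$ we have $v\le4CL<b$. Hence
$$
v_L=\begin{cases}\max(v,b)&\text{on }\{u_j<3L\},\\ b&\text{on }\{u_j>2L\}\end{cases}
$$
is well defined and belongs to $\LL$. It equals $v$ on $\{G\le L\}$, and $v_L\le v+b^+$ on $W$. We have $b^+\le4CG$. Also $b^+=O(\ell)$, so by \eqref{super} there is $L'>L$ with $b^+\le\eps G/2$ on $\{G\ge L'\}$. Thus
$$
v_L\le v+\tfrac\eps2G+4CG\,1_{\{L<G<L'\}}\quad\text{on }W.
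$$
Put $L_1=T$ and $L_{i+1}=L_i'$. The sets $\{L_i<G<L_{i+1}\}$ are pairwise disjoint. So $u=N^{-1}\sum_{i=1}^Nv_{L_i}$ satisfies $u\le v+(\eps/2+4C/N)G$ on $W$, and $u=v$ on $\{G\le T\}$. Take $N\ge8C/\eps$.
\end{proof}

\begin{lemma}\label{push}
If $h$ is a Smirnov disc, the image of $m$ under $h^*$ is a Jensen measure for $h(0)$.
\end{lemma}

\begin{proof}
By uniform integrability, $\ell(h(r\,\cdot))\to\ell\circ h^*$ in $L^1(m)$. For $u\in\LL$ we have $u(h(0))\le\int u(h(r\zeta))\,dm(\zeta)$. Let $r\to1$, and apply Fatou's lemma to the lower semicontinuous function $C\ell-u\ge0$.
\end{proof}

\begin{theorem}[Poletsky, \cite{Pol}]\label{poletsky}
Let $\Psi:W\to[0,\infty)$ be upper semicontinuous on an open set $W\subset\C^n$. Let $v(z)$ be the infimum of $\int_\T\Psi\circ g\,dm$ over the maps $g:\overline\D\to W$ which are holomorphic near $\overline\D$ and have $g(0)=z$. Then $v$ is psh on $W$.
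\end{theorem}

\begin{proposition}\label{disc}
Let $F$ be a weight, not necessarily psh, such that $e^{-F}$ is Lipschitz on $\C^n$. Then for all $a\in\C^n$,
$$
\widehat F(a)=\inf\Big\{\int_\T F\circ h^*\,dm:\ h\text{ a Smirnov disc},\ h(0)=a\Big\}.
$$
\end{proposition}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{push}. Put $G=\widehat F$, a saturated weight with domain $W$. For the converse we may assume $a\in W$. Fix $0<\theta<1$ and consider the open set
$$
O=\{z\in W:F(z)<G(z)+\theta\}.
$$
A \emph{polynomial disc} will mean a polynomial map $g:\C\to\C^n$ with $g(\overline\D)\subset W$. By \eqref{dini} and the maximum principle, it is enough that $g(\T)\subset W$.

\emph{Step 1. For $z\in W$ and $\eps>0$ there is a polynomial disc $g$ with $g(0)=z$ and}
\begin{equation}\label{step1}
\int_\T G\circ g\,dm<G(g(0))+\eps,\qquad m(\{g\notin O\})<\eps .
\end{equation}

The function $\Psi=G+\theta1_{W\setminus O}$ is upper semicontinuous on $W$, and $\Psi\le\min(F,2G)$. The function $v$ of Theorem \ref{poletsky} satisfies $G\le v\le\Psi$. For $\eta>0$, Lemma \ref{key} gives $u\in\LL$ with $u(z)=v(z)$ and $u\le(1+\eta)F$ on $W$. This inequality also holds outside $W$, where $F=\infty$. Hence $v(z)\le(1+\eta)G(z)$, and so $v=G$.

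There is therefore a disc $g$ with $g(0)=z$ and $\int\Psi\circ g\,dm<G(z)+\theta\eps$. By upper semicontinuity we may replace $g$ by a Taylor polynomial. Since $\int G\circ g\,dm\ge G(z)$, we obtain \eqref{step1}.

\emph{Step 2. For every polynomial disc $h$ and $\eps>0$ there is a polynomial disc $\tilde h$ with $\tilde h(0)=h(0)$ and}
\begin{equation}\label{step2}
\begin{gathered}
\int_\T G\circ\tilde h\,dm<\int_\T G\circ h\,dm+2\eps,\qquad m(\{\tilde h\notin O\})<2\eps,\\
m(\{|\tilde h-h|>\eps\})<m(\{h\notin O\})+\eps .
\end{gathered}
\end{equation}

We may assume that the compact set $E=\{\zeta\in\T:h(\zeta)\notin O\}$ is nonempty. The inequalities \eqref{step1} persist under small translations of $g$, since $G$ is continuous and $O$ is open. By Step 1 and compactness, we find open arcs $I_1,\dots,I_k$, polynomial maps $g_i$ with $g_i(0)=0$, and a compact set $K\subset W$ containing $h(\T)$, such that:
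\begin{itemize}
\item $V=\bigcup I_i$ contains $E$, and $m(V)<m(E)+\eps$;
\item for $\zeta\in I_i$, the disc $g=h(\zeta)+g_i$ maps $\overline\D$ into $K$ and satisfies \eqref{step1}.
\end{itemize}
Choose continuous functions $\chi_i:\T\to[0,1]$ with pairwise disjoint supports, $\operatorname{supp}\chi_i\subset I_i$, such that $V\setminus\bigcup\{\chi_i=1\}$ has measure less than $\eps/\max_KG$. Define $\Gamma:\T^2\to K$ by
$$
\Gamma(\zeta,\xi)=h(\zeta)+\sum_{i=1}^kg_i(\chi_i(\zeta)\xi)=h(\zeta)+\sum_{l=1}^dc_l(\zeta)\xi^l .
$$
The coefficients $c_l$ are continuous, and $\Gamma(\zeta,\xi)=h(\zeta)\in O$ for $\zeta\notin V$. Integrating first in $\xi$ gives
\begin{equation}\label{torus}
\iint_{\T^2}G\circ\Gamma\,dm\,dm<\int_\T G\circ h\,dm+2\eps,\qquad(m\times m)(\{\Gamma\notin O\})<2\eps .
\end{equation}
Replace the $c_l$ by Laurent polynomials uniformly close to them. The resulting map $\tilde\Gamma:\T^2\to W$ still satisfies \eqref{torus}, and $|\tilde\Gamma-\Gamma|<\eps$.

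For large $N$, $\tilde h(\zeta)=\tilde\Gamma(\zeta,\zeta^N)$ is a polynomial disc with $\tilde h(0)=h(0)$, and $|\tilde h-h|<\eps$ on $\T\setminus V$. The images of $m$ under $\zeta\mapsto(\zeta,\zeta^N)$ converge weakly to $m\times m$, as one sees from their Fourier coefficients. Since $G\circ\tilde\Gamma$ is continuous and $\{\tilde\Gamma\notin O\}$ is closed, \eqref{step2} holds for large $N$.

\emph{Step 3. Passage to the limit.} Start with $h_0\equiv a$, and obtain $h_j$ from $h_{j-1}$ by Step 2 with $\eps=2^{-j-1}\theta$. Then
\begin{equation}\label{bound}
\int_\T G\circ h_j\,dm\le G(a)+\theta\quad\text{for all }j.
\end{equation}
By \eqref{step2} and the Borel--Cantelli lemma, for almost every $\zeta\in\T$ the sequence $h_j(\zeta)$ converges and eventually lies in $O$. By \eqref{super} and \eqref{bound}, for every measurable $S\subset\T$ and $\eta>0$,
\begin{equation}\label{ui}
\int_S\ell\circ h_j\,dm\le\eta\,(G(a)+1)+C_\eta m(S).
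\end{equation}
So the functions $\ell\circ h_j$ are uniformly integrable, and $\int\log(1+|h_i-h_j|)\,dm\to0$ as $i,j\to\infty$.

The class $N^+$ is complete in this metric, and point evaluations are continuous \cite{Yan}. Hence there is a Smirnov disc $h$ with $h(0)=a$ and $h^*=\lim h_j$ almost everywhere. By the continuity of $F$ and Fatou's lemma,
$$
\int_\T F\circ h^*\,dm\le\int_\T\liminf_j\,(G\circ h_j+\theta)\,dm\le G(a)+2\theta .
$$
Since $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\varphi$ be a psh weight with domain $\Omega$ which satisfies (H). Define $F$ by
$$
e^{-F(z)}=\inf_{\zeta\in\C^n}\big(e^{-\varphi(\zeta)}+|z-\zeta|\big).
$$
Then $e^{-F}$ is Lipschitz. For $z\in\Omega$ and any $\zeta$, condition (H) shows that one of the two terms on the right is at least $e^{-A\varphi(z)}$. So, with $G=\widehat F$,
\begin{equation}\label{FG}
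\varphi\le F\le A\varphi,\qquad\widehat\varphi\le G\le A\widehat\varphi\quad\text{on }\C^n .
\end{equation}
In particular $\varphi$ is an exhaustion of $\Omega$, so $\Omega$ is pseudoconvex. By Lemma \ref{lip}, $G$ is saturated. Its domain $W$ contains $\Omega$.

\begin{lemma}\label{bcde}
Conditions (b), (c), (d) and (e) are equivalent.
\end{lemma}

\begin{proof}
The implication (d)$\Rightarrow$(c) is immediate, and (c)$\Rightarrow$(b) follows from Lemma \ref{push}. If (b) holds, Proposition \ref{disc} and \eqref{FG} give $\varphi\le G\le A\widehat\varphi$, which is (e).

Assume (e). Then $G\ge cF/A$ on $\Omega$, so $G=\infty$ on $\partial\Omega$ by continuity. Thus $W\setminus\Omega$ is open. For $M>0$, let $v=\varphi$ on $\Omega$ and $v=M$ on $W\setminus\Omega$. Then $v$ is psh on $W$ and $0\le v\le\max(1/c,M)G$.

Given $a\in W$ and $\eps>0$, Lemma \ref{key} provides $u\in\LL$ with $u(a)=v(a)$ and $u\le(1+\eps A)\varphi$ on $\Omega$, hence on $\C^n$. Therefore $\widehat\varphi\ge v$ on $W$. This gives $\widehat\varphi=\varphi$ on $\Omega$. Since $M$ is arbitrary, it also gives $\widehat\varphi=\infty$ on $W\setminus\Omega$. Outside $W$ we have $\widehat\varphi\ge G/A=\infty$. So (d) holds.
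\end{proof}

For the necessity we use the Ohsawa--Takegoshi theorem in a form valid on unbounded sets.

\begin{theorem}[Ohsawa, \cite{Ohs}]\label{OT}
Let $\phi$ be psh on a pseudoconvex open set $\Omega\subset\C^n$, and let $a\in\Omega$. There is $f\in\mathcal O(\Omega)$ with $f(a)=1$ and
$$
\int_\Omega|f|^2e^{-\phi}(1+|z-a|^2)^{-n-1}d\lambda\le C_ne^{-\phi(a)}.
$$
\end{theorem}

\begin{lemma}\label{nec}
Let $0<p<\infty$, and let $\psi\le\varphi$ be a real measurable function on $\Omega$.

$(1)$ There is $C_1$ such that $\log|f|\le C_1\varphi$ on $\Omega$ whenever $f\in\mathcal O(\Omega)$ and $\|f\|_{p,\psi}\le1$.

$(2)$ Suppose that $\|f\|_{p,\psi}\le C\|f\|_{2,\phi}$ on $\mathcal O(\Omega)$ for some psh weight $\phi$ comparable to $\varphi$. If polynomials are dense in $H^p(\Omega,e^{-\psi})$, then $\varphi$ satisfies (e).
\end{lemma}

\begin{proof}
The sub-mean value inequality on the ball of radius $e^{-A\varphi(z)}$ about $z$ gives $|f(z)|^p\le C_ne^{(2n+1)A\varphi(z)}\|f\|_{p,\psi}^p$. As $\varphi\ge1$, this proves (1).

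If $P\ne0$ is a polynomial with $\|P\|_{p,\psi}\le1$, then $C_1^{-1}\log|P|$ is a minorant of $\varphi$ in $\LL$. By density and the continuity of point evaluations,
\begin{equation}\label{upper}
|f(a)|\le e^{C_1\widehat\varphi(a)}\|f\|_{p,\psi},\qquad f\in H^p(\Omega,e^{-\psi}),\ a\in\Omega .
\end{equation}
Take $f$ from Theorem \ref{OT}, applied to $\phi/2$. By \eqref{super},
$$
(1+|z-a|^2)^{n+1}\le Ce^{\phi(z)/2+\phi(a)/4},
$$
so $\|f\|_{2,\phi}^2\le Ce^{-\phi(a)/4}$ with $C$ independent of $a$. Now \eqref{upper} gives $\phi/8\le C_1\widehat\varphi+C$ on $\Omega$. Since $\widehat\varphi\ge1$, condition (e) follows.
\end{proof}

To pass to $p<2$ we add $(2-p)\log|f|$ to the weight, a device used for example by Berndtsson and P\u aun \cite{BP}. Note that (e), like (H), passes to comparable weights.

\begin{lemma}\label{smallp}
Let $0<p<2$. Let $\psi$ be psh on $\Omega$, with $0\le\psi\le\varphi$ and $\int_\Omega e^{\eta\varphi-\psi}d\lambda<\infty$ for some $\eta>0$. Polynomials are dense in $H^p(\Omega,e^{-\psi})$ if and only if $\varphi$ satisfies (e).
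\end{lemma}

\begin{proof}
For $f\in H^p(\Omega,e^{-\psi})$ put
$$
M=\max(|f|,e^{\eta\varphi/p}),\qquad\phi=1+\psi+(2-p)\log M .
$$
By Lemma \ref{nec}(1), $\phi$ is a psh weight comparable to $\varphi$. Since $\int_\Omega M^pe^{-\psi}d\lambda<\infty$, we have $f\in H^2(\Omega,e^{-\phi})$. For $g\in\mathcal O(\Omega)$, H\"older's inequality gives
$$
\|g\|_{p,\psi}^p\le\Big(\int_\Omega|g|^2M^{p-2}e^{-\psi}d\lambda\Big)^{p/2}\Big(\int_\Omega M^pe^{-\psi}d\lambda\Big)^{1-p/2}=C\|g\|_{2,\phi}^p .
$$
So (e) is necessary, by Lemma \ref{nec}(2). Conversely, if $\varphi$ satisfies (e), then $\phi$ satisfies (H) and (e), hence (J) by Lemma \ref{bcde}. By Proposition \ref{suff}, $f$ is a limit of polynomials in $H^2(\Omega,e^{-\phi})$, and therefore in $H^p(\Omega,e^{-\psi})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bcde}, only (a) remains. For $p=2$, Proposition \ref{suff} gives (c)$\Rightarrow$(a), and Lemma \ref{nec} with $\psi=\phi=\varphi$ gives (a)$\Rightarrow$(e). For $p<2$, apply Lemma \ref{smallp} with $\psi=\varphi$ and $\eta=1/2$.
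\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
If $h:\D\to D$ is a universal covering map in $N^+$, then $\omega_{D,h(0)}$ is the image of $m$ under $h^*$. So (b) implies \eqref{hm}.

Conversely, assume \eqref{hm} and let $a\in\Omega$. We show that $\varphi(a)\le G(a)$, which gives (e) by \eqref{FG}. This is clear if $G(a)=F(a)$. Otherwise let $D$ be the component of the open set $\{G<F\}$ containing $a$.

Each point of $D$ is the center of a closed disc $\Delta\subset D$ with $\max_\Delta G<\min_\Delta F$. The Poisson modifications on $\Delta$ of the functions $u_j$ in \eqref{dini} are minorants of $F$ in $\LL$, so they lie between $u_j$ and $G$. Hence $G$ is harmonic on $D$. As $G$ is positive and tends to infinity at infinity, $D$ is neither $\C$ nor $\C$ minus a point.

Let $h:\D\to D$ be a universal covering map with $h(0)=a$. Then $\int G(h(r\zeta))\,dm(\zeta)=G(a)$ for $r<1$, so $h\in N^+$ by the estimate used in \eqref{ui}. The radial limits of $h$ lie almost everywhere on $\partial D$, where $F=G$. Fatou's lemma gives
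$$
\int_{\partial D}\varphi\,d\omega_{D,a}\le\int_\T F\circ h^*\,dm\le G(a).
$$
In particular $h^*\in\Omega$ almost everywhere. If $\Omega$ is bounded, then so are $h$ and $D$, by Smirnov's maximum principle. In either case \eqref{hm} applies to $D$ and gives $\varphi(a)\le G(a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compare}]
Part (1) holds because (H) and (e) pass to comparable weights.

In (2), the weight $\psi$ is continuous, and it is saturated. In the convex case this follows from Remark \ref{classical} and Lemma \ref{edwards}. In the radial case $\psi$ is a convex increasing function of $\log|z|$, hence a supremum of constants and of functions $\max(1,s\log|z|+t)$ with $s>0$. Apply Lemma \ref{key} with $\psi$ in the role of $G$ and $v=\varphi$. For each $a$ and $\eps$ we get $u\in\LL$ with $u(a)=\varphi(a)$ and $u\le(1+\eps C)\varphi$. Thus $\widehat\varphi=\varphi$. So (J) holds and Proposition \ref{suff} applies.
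\end{proof}

\section{Proof of Theorem \ref{bergman}}

\begin{proof}[Proof of Theorem \ref{bergman}]
For large $C$, the function $\varphi=\log(C/\delta)$ is a psh weight satisfying (H). For $\alpha>0$ apply Theorem \ref{main} to $1+\alpha\varphi$. For $\alpha=0$ apply Lemma \ref{smallp} with $\psi=0$, and Lemma \ref{bcde}. In both cases density is equivalent to
\begin{equation}\label{delta}
\log\delta(h(0))\ge\int_\T\log\delta(h^*)\,dm\quad\text{for all Smirnov discs }h.
\end{equation}

Assume \eqref{delta}, and let $h$ be a bounded disc satisfying \eqref{logint}. Then $h(0)\in\Omega$. Condition \eqref{logint} is preserved when $h$ is composed with an automorphism of $\D$, so $h(\D)\subset\Omega$.

Conversely, assume that all bounded discs satisfying \eqref{logint} lie in $\Omega$. To prove \eqref{delta} we may suppose that its right side is finite. Then $h^*\in\Omega$ almost everywhere, so $h$ is bounded. For $0<\theta<1$, let $g$ be a bounded outer function with $|g^*|=\theta\,\delta(h^*)$. For $w\in\C^n$ with $|w|\le1$ we have
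$$
\delta(h^*+g^*w)\ge(1-\theta)\,\delta(h^*).
$$
So $h+gw$ satisfies \eqref{logint}, and $h(0)+g(0)w\in\Omega$. Therefore
$$
\log\delta(h(0))\ge\log|g(0)|=\log\theta+\int_\T\log\delta(h^*)\,dm .
$$
Let $\theta\to1$.
\end{proof}

\section{Proof of Theorem \ref{growth}}

For a locally finite positive measure $\tau$ on $[1,\infty)$, put $N_\tau(r)=\int\log^+(r/t)\,d\tau(t)$.

\begin{lemma}\label{osgood}
Let $v\ge1$ be psh on $\C^n$, let $M(r)=\max_{|z|\le r}v$, and suppose that $\int M(3t)^{-1}d\tau(t)=\infty$. Then $v(a)\le\int v\,d\mu$ for every Jensen measure $\mu$ for $a$ with $\int N_\tau(|z|)\,d\mu<\infty$.
\end{lemma}

\begin{proof}
For $t>|a|$ put $b_t=M(3t)\log(|z|/t)$. Then $b_t>v$ for $et<|z|<3t$. So the function equal to $\max(v,b_t)$ for $|z|<3t$, and to $b_t$ for $|z|>et$, belongs to $\LL$. It equals $v(a)$ at $a$ and is at most $v+b_t^+$. Hence
$$
v(a)\le\int v\,d\mu+M(3t)I(t),\qquad I(t):=\int\log^+(|z|/t)\,d\mu(z).
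$$
By Fubini's theorem, $\int I\,d\tau=\int N_\tau(|z|)\,d\mu<\infty$. The hypothesis on $M$ then forces $\liminf_{t\to\infty}M(3t)I(t)=0$.
\end{proof}

For the negative statements we use the maps $w_R(\zeta)=R\frac{1+\zeta}{1-\zeta}$, $R>0$, which belong to the Hardy spaces of exponent less than $1$. If $k\ge0$ and $\int_\R k(t)(1+t^2)^{-1}dt<\infty$, then by dominated convergence
\begin{equation}\label{poisson}
\int_\T k(\im w_R^*)\,dm=\frac R\pi\int_\R\frac{k(t)\,dt}{R^2+t^2}=o(R)\quad\text{as }R\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}]
(1) Take $d\tau=t^{\rho-1}dt$. Then $N_\tau(|z|)\le|z|^\rho/\rho^2\le C\varphi$. Since $\int^\infty dt/(t\log t)=\infty$, Lemma \ref{osgood} with $v=\varphi$ gives (J). Density follows from Proposition \ref{suff}.

Now let $\rho>1/2$ and $\beta>1$. For a large $R_0$ consider
$$
f(z)=z^\rho(\log z)^\beta\quad\text{on}\quad S=\{z\in\C:|z|>R_0,\ |\arg z|<\pi/(2\rho)\}.
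$$
The variable $\xi=\log z$ ranges over a convex half-strip. There $\log f=\rho\xi+\beta\log\xi$ has a derivative of positive real part, so it is injective. Moreover $|\im\log f|<\pi$ on $\overline S$, and $|\im\log f|>\pi/2$ on the two boundary rays. So $f$ is injective, and $\re f<0$ on these rays.

Choose $B>e$ larger than the maximum of $|f|$ on the boundary arc of $S$. The half plane $\{\re w\ge B\}$ meets $f(S)$ and misses $f(\partial S)$. As $f\to\infty$ at infinity, it is contained in $f(S)$. On this half plane,
\begin{equation}\label{inverse}
|f^{-1}(w)|^\rho\le C|w|(\log|w|)^{-\beta}.
\end{equation}
Let $v=(\re f-B)^+$ on $S$ and $v=0$ elsewhere. This function is subharmonic on $\C$, with polynomially bounded gradient. Thus $\varphi(z)=1+|z|^\rho+v(z_1)$ is a psh weight with the required bounds, and $e^{-\varphi}$ is uniformly H\"older continuous.

By \eqref{inverse}, $h=(f^{-1}(B+w_R),0,\dots,0)$ is a Smirnov disc. We have $\varphi(h(0))\ge R$, while $v(z_1)$ vanishes at the boundary values of $h$. So $\int\varphi\circ h^*\,dm=o(R)$ by \eqref{inverse} and \eqref{poisson}. Hence (b) fails, and polynomials are not dense.

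(2) Since $\psi$ is convex and increasing in $\log r$, we have $\psi=N_\tau+O(1)$, where $\tau([1,t])=t\psi'_+(t)$. A bounded change of $\varphi$ gives an equivalent norm, so we may assume $\psi=1+N_\tau$. Note that
$$
\int_1^\infty N_\tau(r)r^{-2}dr=\int t^{-1}d\tau(t).
$$
Suppose this integral diverges, and let $\mu$ be a Jensen measure for $a$ with $\int\varphi\,d\mu<\infty$. Lemma \ref{osgood}, with $v=1+|\im z|$, gives $|\im a|\le\int|\im z|\,d\mu$. The saturated weight $\psi(|z|)$ satisfies (J). Hence so does $\varphi$, and polynomials are dense.

Suppose the integral converges. Then $\psi'_+(r)\le\int t^{-1}d\tau(t)$, so $\varphi$ is Lipschitz and satisfies (H). For $h=(iw_R,0,\dots,0)$ we have $\varphi(h(0))\ge R$, and $\int\varphi\circ h^*\,dm=o(R)$ by \eqref{poisson}. Again (b) fails.
\end{proof}

\section{Examples \ref{ex1} and \ref{ex2}}

Let $\sigma$ be the Weierstrass sigma function of the lattice $Z=\mathbb Z+i\mathbb Z$. It has simple zeros exactly on $Z$, and $|\sigma(z)|e^{-\pi|z|^2/2}$ is $Z$-periodic (see \cite[Chapter 1]{Zhu}). Hence
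\begin{equation}\label{sigma}
|\sigma(z)|\asymp\operatorname{dist}(z,Z)\,e^{\pi|z|^2/2},\qquad|\sigma'(\gamma)|=e^{\pi|\gamma|^2/2}\quad(\gamma\in Z).
\end{equation}
The discs $D_\gamma=\{|z-\gamma|<\frac12e^{-\pi|\gamma|^2/2}\}$ are disjoint. On $D_\gamma$ we have $|\sigma|\le C$ and $|z|^2\le|\gamma|^2+C$, with $C$ independent of $\gamma$. Consider
$$
\Lambda(f)=\Big(\frac f\sigma\Big)'\Big(\frac12\Big)+\sum_{\gamma\in Z}\frac{f(\gamma)}{\sigma'(\gamma)(\gamma-\frac12)^2},
$$
the sum of the residues of $f(z)\sigma(z)^{-1}(z-\frac12)^{-2}$. Integrating over the boundaries of the squares $\{|\re z|,|\im z|\le N+\frac12\}$ and using \eqref{sigma}, we see that $\Lambda$ vanishes on polynomials. On the other hand $\Lambda(z\sigma)=1$. So polynomials are not dense in any space which contains $z\sigma$ and on which $\Lambda$ is continuous.

For Example \ref{ex1}, take $\varphi=1+\log(1+|\sigma|^2)$. By \eqref{sigma},
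$$
c\,e^{-t\pi|z|^2}\le e^{-t\varphi}\le C\operatorname{dist}(z,Z)^{-2t}e^{-t\pi|z|^2}.
$$
For entire $f$, the maximum of $|f|^2e^{-t\pi|z|^2}$ on a unit square is at most a fixed multiple of its integral over the concentric square of side $3$. If $t<1$, then $\operatorname{dist}(z,Z)^{-2t}$ is locally integrable and periodic. Summing over the squares, we find that $H^2(\C,e^{-t\varphi})=H^2(\C,e^{-t\pi|z|^2})$ with equivalent norms. Thus polynomials are dense for $t<1$, and they belong to the space for all $t>0$.

If $t>1$, then $|z\sigma|^2e^{-t\varphi}\le|z|^2e^{-(t-1)\varphi}$ is integrable. The sub-mean value inequality on the discs $D_\gamma$ gives
$$
\sum_{\gamma\in Z}|f(\gamma)|^2e^{-\pi|\gamma|^2}\le C\|f\|_{2,t\varphi}^2 .
$$
By \eqref{sigma} and the Cauchy--Schwarz inequality, $\Lambda$ is continuous. So polynomials are not dense.

For Example \ref{ex2}, choose $\eps>0$ with $(\pi+\eps)/p<\pi/2$, and take
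$$
\varphi=1+\eps|z|^2+p\log^+|\sigma| .
$$
By \eqref{sigma}, $\varphi$ is comparable to $1+|z|^2$. Hence it satisfies (H) and (e), and so (b)--(d). The function $|z\sigma|^pe^{-\varphi}\le|z|^pe^{-\eps|z|^2}$ is integrable. The sub-mean value inequality on $D_\gamma$ gives
$$
|f(\gamma)|\le Ce^{(\pi+\eps)|\gamma|^2/p}\|f\|_{p,\varphi}.
$$
By \eqref{sigma} and the choice of $\eps$, the functional $\Lambda$ is continuous on $H^p(\C,e^{-\varphi})$. So polynomials are not dense in this space.

\begin{thebibliography}{99}

\bibitem{BP} B. Berndtsson and M. P\u aun, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem{BFW} S. Biard, J. E. Forn\ae ss and J. Wu, \emph{Weighted-$L^2$ polynomial approximation in $\C$}, arXiv:1805.11756.

\bibitem{Blo} Z. B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.

\bibitem{Bre} J. E. Brennan, \emph{Approximation in the mean by polynomials on non-Carath\'eodory domains}, Ark. Mat. 15 (1977), 117--168.

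\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992), 585--608.

\bibitem{CFW} B.-Y. Chen, J. E. Forn\ae ss and J. Wu, \emph{Density in weighted Bergman spaces and Bergman completeness of Hartogs domains}, arXiv:2402.16494.

\bibitem{Edw} D. A. Edwards, \emph{Choquet boundary theory for certain spaces of lower semicontinuous functions}, in: Function Algebras, Scott-Foresman, 1966, 300--309.

\bibitem{Fer} J.-P. Ferrier, \emph{Approximation avec croissance des fonctions holomorphes de plusieurs variables}, Ann. Inst. Fourier 22 (1972), no. 1, 67--87.

\bibitem{FW} J. E. Forn\ae ss and J. Wu, \emph{A global approximation result by Al Taylor and the strong openness conjecture in $\C^n$}, arXiv:1604.07305.

\bibitem{Hor67} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

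\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{LS} F. L\'arusson and R. Sigurdsson, \emph{Siciak--Zahariuta extremal functions, analytic discs and polynomial hulls}, arXiv:0808.3304.

\bibitem{MS} B. S. Magn\'usson and R. Sigurdsson, \emph{Disc formulas for the weighted Siciak--Zahariuta extremal function}, arXiv:math/0612851.

\bibitem{Mer} S. N. Mergelyan, \emph{On the completeness of systems of analytic functions}, Uspekhi Mat. Nauk 8 (1953), no. 4, 3--63.

\bibitem{Ohs} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic functions II}, Publ. Res. Inst. Math. Sci. 24 (1988), 265--275.

\bibitem{Pol} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.

\bibitem{Sib} N. Sibony, \emph{Approximation polynomiale pond\'er\'ee dans un domaine d'holomorphie de $\C^n$}, Ann. Inst. Fourier 26 (1976), no. 2, 71--99.

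\bibitem{Tay} B. A. Taylor, \emph{On weighted polynomial approximation of entire functions}, Pacific J. Math. 36 (1971), 523--539.

\bibitem{WF} J. Wu and J. E. Forn\ae ss, \emph{Weighted approximation in $\C$}, arXiv:1712.01086.

\bibitem{Yan} N. Yanagihara, \emph{Multipliers and linear functionals for the class $N^+$}, Trans. Amer. Math. Soc. 180 (1973), 449--461.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
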